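\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}

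\title{Tight Asymptotics and Structure for Multijoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Three families of lines in three-space form a multijoint at a point if each family has a line through the point and these three lines are not coplanar. Yu and Zhao proved that families of sizes $L_1\geq L_2\geq L_3$ form at most $\sqrt{6L_1L_2L_3}$ multijoints. They conjectured that $6$ can be replaced by $2$, which is the correct constant for lines cut out by planes in general position.

We disprove this conjecture and find the true asymptotics when the three sizes are not all comparable. If $L_3=o(L_1)$ and $L_1=o(L_2L_3)$, the maximum number of multijoints in $\RR^3$ is
\[(2+o(1))\,L_1\sqrt{\frac{L_2L_3}{2L_1-L_2}}.\]
We also show that every nearly extremal configuration in this range is organized around smooth quadrics rather than planes. Finally, we prove that the constants given by the polynomial method for multijoints in $\RR^d$ and for joints of $k$-flats are optimal up to a factor $1+o(1)$ as the ambient dimension grows.
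\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multijoints of lines}
A \emph{joint} of a set of lines in $\FF^d$ is a point where $d$ of the lines meet in linearly independent directions. The problem of counting joints goes back to Chazelle et al.\ \cite{CEGPSSS92}, and it is by now well understood. Guth and Katz \cite{GK10} found the order of magnitude in $\RR^3$, and Yu and Zhao \cite{YZ23} found the leading constant in every dimension. Chao and Yu \cite{CY} then proved that $\binom{M}{d-1}$ lines form at most $\binom Md$ joints, with equality only for the lines cut out by $M$ hyperplanes in general position.

Much less is known when the lines are colored. Given sets $\cL_1,\dots,\cL_d$ of lines in $\FF^d$, a \emph{multijoint} is a joint formed by one line from each $\cL_i$. Carbery conjectured that there are $O_d((L_1\cdots L_d)^{1/(d-1)})$ multijoints, where $L_i=\abs{\cL_i}$. This is the discrete counterpart of the endpoint multilinear Kakeya inequality \cite{BCT06,Guth10}. It was proved in $\RR^d$ by Iliopoulou \cite{Ili15} and over all fields by Zhang \cite{Zhang20}. Yu and Zhao \cite[Theorem 3.2]{YZ23} obtained the bound $(d!\,L_1\cdots L_d)^{1/(d-1)}$, and compared it with the following example.

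\begin{example}\label{example:K4}
Take four groups of $n$ planes in $\FF^3$, all in general position, and index the groups by the vertices of a properly $3$-edge-colored $K_4$. Give the line shared by two planes from different groups the color of the corresponding edge. There are $2n^2$ lines of each color and $4n^3=\sqrt{2L_1L_2L_3}$ multijoints.
\end{example}

Yu and Zhao conjectured that three families of lines never form more than $\sqrt{2L_1L_2L_3}$ multijoints \cite[Conjecture 3.3]{YZ23}. For lines cut out by planes in general position, this is a statement about rainbow triangles in graphs, which Chao and Yu proved using entropy \cite[Theorem 1.1]{CYentropy}.

Our first result shows that the conjecture is false and replaces it with a theorem. Write $M_\FF(L_1,L_2,L_3)$ for the largest number of multijoints in $\FF^3$ when $\abs{\cL_i}\leq L_i$ for each $i$. For $L_1\geq L_2\geq L_3$, set
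\[\Phi=\Phi(L_1,L_2,L_3):=2L_1\sqrt{\frac{L_2L_3}{2L_1-L_2}}.\]

\begin{theorem}\label{theorem:Main}
Let $L_1\geq L_2\geq L_3$ be positive integers.
\begin{enumerate}[(a)]
\item If $\FF$ has characteristic zero, then $M_\FF(L_1,L_2,L_3)\leq \Phi+O(L_3^{3/2})$, where the implied constant is absolute.
\item If $L_3=o(L_1)$ and $L_1=o(L_2L_3)$, then $M_\RR(L_1,L_2,L_3)=(1+o(1))\Phi$.
\end{enumerate}
\end{theorem}

The condition $L_1=o(L_2L_3)$ says that $\Phi/L_1\to\infty$, so that an average line of each color has many multijoints. Some condition of this kind is necessary, since there are never more than $L_2L_3$ multijoints. The ratio $\Phi/\sqrt{L_1L_2L_3}$ decreases from $2$ to $\sqrt2$ as $L_1/L_2$ increases from $1$ to infinity. In the range of (b), the conjectured constant is therefore correct exactly when one family is much larger than both of the others. At the opposite end we get
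\begin{equation}\label{eq:LLN}
M_\RR(L,L,N)=(2+o(1))L\sqrt N\qquad\text{if }N\to\infty\text{ and }N=o(L).
\end{equation}

For uncolored joints, the structural theorem of \cite{CY} recovers a hyperplane arrangement from a tight configuration. For multijoints we find a different kind of surface. Moreover, the configuration only needs to be asymptotically tight.

\begin{theorem}\label{theorem:Structural}
Suppose that $L_1\geq L_2\geq L_3$, $L_3=o(L_1)$ and $L_1=o(L_2L_3)$. Let $\cL_1,\cL_2,\cL_3$ be families of lines in $\CC^3$ of these sizes that form $(1+o(1))\Phi$ multijoints. Then there are $(1+o(1))\Phi/(2L_1)$ smooth quadrics that together contain all but $o(L_2)$ lines of $\cL_2$ and all but $o(L_3)$ lines of $\cL_3$. If $L_1=O(L_2)$, then all but an $o(1)$ fraction of the pairs of these quadrics have two lines of $\cL_3$ in common.
\end{theorem}

\subsection{Families of equal size}
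By \eqref{eq:LLN}, for each $\varepsilon>0$ there is a $K$ such that $M_\RR(KN,KN,N)\geq(2-\varepsilon)KN^{3/2}$ for all large $N$. So the conjecture also fails for large real families of comparable sizes. We do not determine the asymptotics in that range. However, requiring the sizes to be exactly equal does not save the conjecture.

\begin{theorem}\label{theorem:Equal}
We have $M_\RR(6,6,6)\geq 24=\sqrt{8/3}\cdot 6^{3/2}$. If $\FF$ is algebraically closed of odd characteristic, then $M_\FF(L,L,L)\geq\sqrt{8/3}\,L^{3/2}$ for infinitely many $L$.
\end{theorem}

\subsection{Joints of flats}
Let $k_1,\dots,k_r,m_1,\dots,m_r$ be positive integers, and put $d=\sum_ik_im_i$ and $s=\sum_i m_i$. For each $i$, let $\cV_i$ be a finite family of $k_i$-dimensional varieties in $\RR^d$. A joint is now a common regular point of $s$ varieties, $m_i$ of them from $\cV_i$, whose tangent spaces span $\RR^d$. Let $C_{k_1,\dots,k_r;m_1,\dots,m_r}$ be the least $C$ such that there are always at most
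\[C\Bigl(\prod_{i=1}^r(\deg\cV_i)^{m_i}\Bigr)^{1/(s-1)}\]
joints, where $\deg\cV_i$ is the sum of the degrees. Tidor, Yu and Zhao \cite{TYZ22} (see also \cite[Section 1.3]{CY}) proved that
\begin{equation}\label{eq:TYZ}
C_{k_1,\dots,k_r;m_1,\dots,m_r}^{\,s-1}\leq\frac{d!}{\prod_{i=1}^r k_i!^{m_i}m_i^{m_i}}.
\end{equation}
Chao and Yu \cite[Section 6]{CY} showed that this constant is optimal when joints are counted with suitable multiplicities. When each joint is counted once, the lower bounds recorded there are far smaller. For multijoints of lines in $\RR^d$, for instance, the lower bound tends to $2$, while the upper bound grows linearly in $d$. We show that multiplicities can be removed at a small cost.

\begin{theorem}\label{theorem:Flats}
Suppose that $s\geq3$, and that $m_1=1$ or $k_1\geq2$. Then
\[C_{k_1,\dots,k_r;m_1,\dots,m_r}^{\,s-1}\geq\binom{d}{k_1}^{-1}\frac{d!}{\prod_{i=1}^r k_i!^{m_i}m_i^{m_i}}.\]
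The examples consist of flats and can be taken arbitrarily large.
\end{theorem}

Taking $(s-1)$-th roots here and in \eqref{eq:TYZ} gives the following.

\begin{corollary}
The optimal constant for multijoints of lines in $\RR^d$ is $(1+o(1))d/e$ as $d\to\infty$. For fixed $k\geq2$ and $m\to\infty$,
\[C_{k;m}=(1+o(1))\left(\frac{(km)!}{k!^mm^m}\right)^{1/(m-1)}.\]
\end{corollary}

\subsection{Generically induced configurations}
A configuration is called \emph{generically induced} if all of its flats and joints are intersections of hyperplanes from one arrangement in general position. Such configurations are encoded by set systems. Yu and Zhao \cite[Section 4]{YZ23} and Chao and Yu \cite[Conjecture 7.5]{CY} conjectured that they give the optimal constant for every choice of $k_1,\dots,k_r,m_1,\dots,m_r$. This would have reduced the determination of all these constants to extremal set theory. For three families of lines, generically induced configurations give the constant $\sqrt2$ by \cite{CYentropy}, whereas \eqref{eq:LLN} gives $C_{1,1,1;1,1,1}\geq2$. So this conjecture is false as well.

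\subsection{Outline}
Section \ref{section:Prelim} collects our tools. We prove the upper bound of Theorem \ref{theorem:Main} in Section \ref{section:Sharp} and the matching lower bound in Section \ref{section:Construction}. Section \ref{section:Structural} contains the proof of Theorem \ref{theorem:Structural}. Theorems \ref{theorem:Flats} and \ref{theorem:Equal} are proved in Sections \ref{section:Flats} and \ref{section:Equal}, respectively.

\section{Preliminaries}\label{section:Prelim}

\subsection{Notation}
We call the lines of $\cL_1$, $\cL_2$ and $\cL_3$ red, blue and green. A line may have more than one color. For each multijoint $p$ we fix a red line $r_p$, a blue line $b_p$ and a green line $g_p$ that form it. The multijoints \emph{of} a blue line $b$ are those $p$ with $b_p=b$. They have pairwise different green lines. Statements involving $o(\cdot)$ refer to sequences of parameters or of configurations.

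A finite configuration in characteristic zero is defined over a finitely generated field, which embeds in $\CC$. For upper bounds we therefore work in $\PP^3=\PP^3(\CC)$.

\subsection{Ruled surfaces}
We call a surface in $\PP^3$ \emph{doubly ruled} if it is a plane or a smooth quadric. The lines on a smooth quadric form two \emph{rulings}, each consisting of pairwise skew lines. We regard the set of all lines in a plane as its only ruling. Thus, if $\ell$ lies on a doubly ruled surface $S$, the other lines of $S$ that meet $\ell$ belong to a single ruling.

\begin{lemma}\label{lemma:Basic}\leavevmode
\begin{enumerate}[(a)]
\item Rulings of two different doubly ruled surfaces have at most two lines in common.
\item If $S$ is doubly ruled, then at most $L_1\deg S$ multijoints $p$ have both $b_p$ and $g_p$ contained in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two planes share one line, a plane does not contain two skew lines, and three pairwise skew lines lie on a unique quadric. This gives (a). For (b), note that $S$ is smooth, so its lines through $p$ lie in the tangent plane at $p$. Hence $r_p\not\subset S$. Each red line not contained in $S$ meets $S$ in at most $\deg S$ points.
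\end{proof}

For all other surfaces we use the following facts, which were brought into incidence geometry by Guth and Katz \cite{GK15}.

\begin{theorem}[{Koll\'ar \cite[Corollary 21 and Proposition 55]{Kol15}}]\label{theorem:Kollar}
Let $S\subset\PP^3$ be an irreducible surface of degree $\Delta$.
\begin{enumerate}[(a)]
\item If $S$ is not ruled, then at most $66\Delta^3$ points lie on two or more lines of $S$.
\item If $S$ is ruled and is not a plane, a smooth quadric or a cone, then at most two lines of $S$ can be designated as \emph{special} so that every other line of $S$ meets at most $\Delta$ further lines of $S$.
\end{enumerate}
\end{theorem}

On an irreducible cone other than a plane, every line passes through the vertex. Indeed, any other line would span with the vertex a plane contained in the cone.

\subsection{Almost invariant sets}
Our constructions use the following standard F\o lner sets.

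\begin{lemma}\label{lemma:Box}
Let $\omega_1,\dots,\omega_A,\beta_1,\dots,\beta_\rho\in\RR$ be linearly independent over $\QQ$, and let $\Gamma$ be the group they generate. Let $\chi:\Gamma\to\ZZ/N\ZZ$ be a surjective homomorphism with $\chi(\beta_i)=0$ for all $i$. For any $\varepsilon>0$ and any integer $n\geq1$, there is a nonempty set $W\subset\Gamma$ of size $O_{A,\rho,N,\varepsilon}(n^\rho)$ with the following properties.
\begin{enumerate}[(a)]
\item Each set $W_c:=W\cap\chi^{-1}(c)$ has size $\abs W/N$.
\item If $\gamma=\pm\omega_j+\sum_i z_i\beta_i$ with integers $\abs{z_i}\leq n$, then $t+\gamma\in W$ for all but at most $\varepsilon\abs W$ elements $t\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=\lceil(\rho+1)/\varepsilon\rceil$. Take the elements of $\Gamma$ whose $\omega$-coordinates lie in $[0,Nh)$ and whose $\beta$-coordinates lie in $[0,nh)$. The vector of $\omega$-coordinates is equidistributed modulo $N$, which gives (a). Adding $\gamma$ changes at most $\rho+1$ coordinates, and each of them leaves its range for at most a $1/h$ fraction of $W$. This gives (b).
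\end{proof}

\section{Sharp bound}\label{section:Sharp}

\subsection{Motivating idea}
Suppose that the blue lines are spread evenly over $y$ smooth quadrics, and that the green line of each multijoint lies on the same quadric as its blue line. By Lemma \ref{lemma:Basic}(b), the number $J$ of multijoints is at most $2L_1y$. By Lemma \ref{lemma:Basic}(a), an average blue line has at most $L_3/y+y$ multijoints, so $J\leq L_2(L_3/y+y)$. At the value of $y$ where these two bounds agree, both are equal to $\Phi$.

To treat a general configuration, we cover part of $\cL_3$ by doubly ruled surfaces. A blue line outside these surfaces meets each of them at most twice. If $N_0$ green lines are left uncovered, we will see that it essentially meets at most $2\sqrt{N_0}$ of those. We therefore choose the cover to minimize the number of surfaces plus $\sqrt{N_0}$. This choice proves the following statement, which is also what we need for the structural theorem.

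\begin{proposition}\label{proposition:Variance}
Consider families of $L_1\geq L_2\geq L_3$ lines in $\CC^3$. One can discard $O(L_3^{3/2})$ multijoints so that the following holds. If $J'$ multijoints remain, and $j(b)$ of them are multijoints of the blue line $b$, then
\[\sum_{b\in\cL_2}\Bigl(j(b)-\frac{J'}{L_2}\Bigr)^2\leq 2L_1L_3\Bigl(1-\frac{J'^2}{\Phi^2}\Bigr).\]
\end{proposition}

The left side is nonnegative, so $J'\leq\Phi$. This gives Theorem \ref{theorem:Main}(a).

\subsection{Main proof}
The polynomial method enters through one lemma, whose proof we postpone to the next subsection.

\begin{lemma}\label{lemma:Exceptional}
For every set $\cG$ of $N$ lines in $\PP^3$, there is a set $E$ of $O(N^{3/2})$ points with the following property. Suppose that a line $\ell$ has more than $1.94\sqrt N$ points outside $E$ that lie on lines of $\cG\setminus\{\ell\}$. Then $\ell$ lies on a doubly ruled surface, one of whose rulings contains all the lines of $\cG\setminus\{\ell\}$ that meet $\ell$ outside $E$.
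\end{lemma}

\begin{proof}[Proof of Proposition \ref{proposition:Variance} assuming Lemma \ref{lemma:Exceptional}]
For a finite set $\cS$ of doubly ruled surfaces, let $u(\cS)$ be the number of green lines contained in none of them. Choose $\cS=\{S_1,\dots,S_t\}$ to minimize $\abs\cS+\sqrt{u(\cS)}$. Let $\cG_0$ be the set of green lines contained in no $S_i$, and let $N_0=\abs{\cG_0}$. Write $\tau=t+\sqrt{N_0}$ for the minimum. Comparing with the empty set gives $t\leq\tau\leq\sqrt{L_3}$.

Suppose that a doubly ruled surface contains $a\geq1$ lines of $\cG_0$. Adding it to $\cS$ and using minimality, we get $1+\sqrt{N_0-a}\geq\sqrt{N_0}$, and hence $a\leq2\sqrt{N_0}$. Now apply Lemma \ref{lemma:Exceptional} to $\cG_0$ to obtain a set $E$. It follows that every line $\ell$ has at most $2\sqrt{N_0}$ points outside $E$ that lie on lines of $\cG_0\setminus\{\ell\}$.

Discard a multijoint $p$ if $p\in E$, or if there is an $i$ with $p\in S_i$ and $g_p\not\subset S_i$. This discards at most $\abs E+2tL_3=O(L_3^{3/2})$ multijoints.

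For each $i$, choose a ruling of $S_i$ with the largest number of green lines, and call this number $\gamma_i$. Suppose that a blue line $b$ lies on $S_i$. Then every remaining multijoint of $b$ has its green line on $S_i$. Therefore $j(b)\leq\gamma_i$, and Lemma \ref{lemma:Basic}(b) gives
\[\sum_{b\subset S_i}j(b)\leq2L_1.\]
Suppose instead that $b$ lies on no $S_i$. Then at most $2t$ of its multijoints have a green line outside $\cG_0$, so $j(b)\leq2t+2\sqrt{N_0}=2\tau$. With $I=\{i:\gamma_i>2\tau\}$, these observations give
\begin{equation}\label{eq:SecondMoment}
\sum_bj(b)^2=2\tau J'+\sum_bj(b)\bigl(j(b)-2\tau\bigr)\leq2\tau J'+2L_1\sum_{i\in I}(\gamma_i-2\tau).
\end{equation}

Put $h=\abs I$ and $\cS_I=\{S_i:i\in I\}$. By minimality, $\sqrt{u(\cS_I)}\geq\tau-h\geq0$. Lemma \ref{lemma:Basic}(a) and inclusion--exclusion now give
\[\sum_{i\in I}\gamma_i\leq L_3-u(\cS_I)+2\binom h2\leq L_3-(\tau-h)^2+h^2=L_3-\tau^2+2\tau h.\]
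So the last sum in \eqref{eq:SecondMoment} is at most $L_3-\tau^2$, and
\[\sum_bj(b)^2\leq2L_1L_3+2\tau J'-2L_1\tau^2\leq2L_1L_3+\frac{J'^2}{2L_1}.\]
Subtract $J'^2/L_2$ from both sides. Since $1/L_2-1/(2L_1)=2L_1L_3/\Phi^2$, the proposition follows.
\end{proof}

\begin{remark}
Chao and Yu \cite[Section 1.3]{CY} observed that any improvement of \eqref{eq:TYZ} must use the fact that each joint is counted only once. Here that fact is what allows us to discard the points of $E$, however many lines pass through them.
\end{remark}

\subsection{Proof of Lemma \ref{lemma:Exceptional}}
The case analysis follows \cite{GK15,Kol15} and the bipartite version in \cite[Section 3]{dZ16}. We need a constant below $2$, and we obtain it by vanishing to higher order, in the spirit of \cite{DKSS13}.

\begin{proof}
We may assume that $N\geq1$. Let $D=\lfloor\sqrt{60N}\rfloor$. A form of degree $D$ vanishes to order at least $4$ along the line $x_2=x_3=0$ if it has no monomial of total degree at most $3$ in $x_2,x_3$. Vanishing to order at least $4$ along a given line therefore imposes at most $10(D+1)$ linear conditions. Since $\binom{D+3}3>10(D+1)N$, some nonzero form $F$ of degree $D$ does so along every line of $\cG$.

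For each irreducible component $S$ of the surface $F=0$, of degree $\Delta$ say, put the following points in $E$.
\begin{enumerate}[(i)]
\item The points where $S$ meets a line of $\cG$ that is not contained in $S$.
\item If $S$ is not ruled, the points lying on two or more lines of $S$.
\item If $S$ is a cone other than a plane, its vertex.
\item If $S$ is as in Theorem \ref{theorem:Kollar}(b), the points where a non-special line of $S$ belonging to $\cG$ meets another line of $S$.
\end{enumerate}
These contribute at most $N\Delta$, $66\Delta^3$, $1$ and $N\Delta$ points, respectively. The degrees $\Delta$ sum to at most $D$, so $\abs E=O(N^{3/2})$.

Let $\ell$ be as in the statement, and let $a>1.94\sqrt N$ be the number of points in question. Each is a zero of $F|_\ell$ of order at least $4$, and $4a>D$. So $\ell$ lies on some component $S$. By (i), every line of $\cG$ that meets $\ell$ outside $E$ also lies on $S$. If $S$ were as in (ii) or (iii), we would have $a=0$. If $S$ were as in (iv), only special lines could contribute, and we would have $a\leq\min(2,N)<1.94\sqrt N$. Hence $S$ is doubly ruled, and the conclusion follows.
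\end{proof}

\section{Extremal configurations}\label{section:Construction}

\subsection{Motivating idea}
Take $n$ parabolas in the plane, any two of which cross twice, so that there are about $n^2$ crossings. After a change of coordinates, each parabola lifts to a one-parameter family of lines in space, and the vertical lines stay straight. Color the vertical lines over the crossings green. Suppose that we could choose $k$ red and $k$ blue lifts of each parabola so that, over every crossing, the red lifts of either parabola meet the blue lifts of the other. We would then have $L_1=L_2=nk$, $L_3\approx n^2$ and about $2kn^2\approx\Phi$ multijoints.

No coloring of the parabolas themselves gives every pair two different colors. For the lifts, however, passing through a crossing translates the parameter by a number that depends on the crossing. We will arrange for all of these numbers to be odd with respect to a homomorphism to $\ZZ/2\ZZ$, and then color the lifts by parity.

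\subsection{Lifting parabolas}
Lifting a plane curve by recording its slope is a familiar device; see for example \cite{ESZ16}. We use half the slope. Consider the diffeomorphism $\Psi(x,y,u)=(x,u,y-xu)$ of $\RR^3$. For a quadratic polynomial $f$, a number $t\in\RR$ and a point $(x_0,y_0)\in\RR^2$, define
\[\ell_{f,t}=\Psi\bigl(\{(x,f(x),\tfrac12f'(x)+t):x\in\RR\}\bigr),\qquad g_{x_0,y_0}=\Psi\bigl(\{(x_0,y_0,u):u\in\RR\}\bigr).\]

\begin{lemma}\label{lemma:Lift}
The sets $\ell_{f,t}$ and $g_{x_0,y_0}$ are lines. Suppose that quadratic polynomials $f,h$ satisfy $f(x_0)=h(x_0)=y_0$ and $\theta:=\frac12(f'(x_0)-h'(x_0))\neq0$. Then $\ell_{f,t}$, $\ell_{h,t+\theta}$ and $g_{x_0,y_0}$ form a joint at $\Psi(x_0,y_0,\frac12f'(x_0)+t)$.
\end{lemma}

\begin{proof}
It is clear that $g_{x_0,y_0}$ is a line. If $f=\alpha x^2+2\beta x+\gamma$, then $\ell_{f,t}$ consists of the points $(x,\ \alpha x+\beta+t,\ (\beta-t)x+\gamma)$, so it is a line too. Before $\Psi$ is applied, the three curves pass through $(x_0,y_0,\frac12f'(x_0)+t)$ with tangent vectors $(1,f'(x_0),*)$, $(1,h'(x_0),*)$ and $(0,0,1)$. These are linearly independent, and they remain so under a diffeomorphism.
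\end{proof}

We now choose the parabolas. Fix an integer $r\geq2$. Let $a_i=2^{(i-1)/r}$ for $i\in[r]$, so that $a_1,\dots,a_r$ is a $\QQ$-basis of $K=\QQ(2^{1/r})$. Choose real numbers $c_1,\dots,c_r$ such that $1,c_1,\dots,c_r$ are linearly independent over $K$. For $i\in[r]$ and $z\in K$, put
\[f_{i,z}(x)=(a_ix+c_i+z)^2.\]
For $i<j$, put $\omega_{ij}=a_ic_j-a_jc_i$.

\begin{lemma}\label{lemma:Crossings}\leavevmode
\begin{enumerate}[(a)]
\item The numbers $\omega_{ij}$ with $i<j$, together with $a_1,\dots,a_r$, are linearly independent over $\QQ$.
\item Let $i<j$ and $z,z'\in K$. For each $\sigma\in\{1,-1\}$, the graphs of $f_{i,z}$ and $f_{j,z'}$ have a common point at which
\[\tfrac12(f_{i,z}'-f_{j,z'}')=\sigma(\omega_{ij}+a_iz'-a_jz)\neq0.\]
Different tuples $(i,j,z,z',\sigma)$ give different points.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\sum_{i<j}n_{ij}\omega_{ij}\in K$ with $n_{ij}\in\QQ$. The coefficient of $c_j$ is $\sum_{i<j}n_{ij}a_i-\sum_{i>j}n_{ji}a_i$, and it must vanish. So all the $n_{ij}$ are zero, and (a) follows.

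For (b), write $q=c_i+z$ and $q'=c_j+z'$. Solving $a_ix+q=\sigma(a_jx+q')=\eta$ gives the common point $(x,\eta^2)$, where
\[x=-\frac{q-\sigma q'}{a_i-\sigma a_j},\qquad\eta=\frac{\sigma(a_iq'-a_jq)}{a_i-\sigma a_j}.\]
Half the difference of the slopes at this point is $(a_i-\sigma a_j)\eta=\sigma(a_iq'-a_jq)$. This is the stated value, and it is nonzero because $\omega_{ij}\notin K$.

It remains to recover the tuple from the point. Expanding $x$ over $K$ in terms of $1,c_1,\dots,c_r$ reveals $i$, $j$ and $\sigma$, and then $x$ gives $q-\sigma q'$. Next, $\eta^2$ gives $a_iq'-a_jq$ up to sign, and only one of the two signs yields an element of $\omega_{ij}+K$. These two linear forms in $(q,q')$ have determinant $a_i-\sigma a_j\neq0$, so they determine $z$ and $z'$.
\end{proof}

\subsection{Main proof}

\begin{proof}[Proof of Theorem \ref{theorem:Main}(b)]
We have $\Phi\geq\sqrt{2L_1L_2L_3}$, so $L_3^{3/2}=o(\Phi)$ and the upper bound follows from (a). For the lower bound, we may pass to a subsequence along which $L_1/L_2$ tends to some $\lambda\in[1,\infty]$.

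\smallskip
\emph{Case 1: $\lambda<\infty$.} Here $L_3=o(L_2)$. Also $L_3\to\infty$, because $L_2\leq L_1=o(L_2L_3)$. Fix $\varepsilon>0$ and an integer $r_0\geq2$, and let $r=\lceil\lambda r_0\rceil$. Implied constants may depend on these choices. Put
\[m=\left\lfloor\sqrt{\frac{L_3}{r_0(2r-r_0-1)}}\right\rfloor,\qquad n=\lceil m^{1/r}\rceil.\]
Let $Z$ be a set of $m$ numbers of the form $\sum_iz_ia_i$ with integers $0\leq z_i<n$. For $z,z'\in Z$, the coordinates of $a_iz'-a_jz$ in the basis $a_1,\dots,a_r$ are integers of absolute value at most $2n$.

Let $\Gamma$ be the group generated by the $\omega_{ij}$ and the $a_i$. By Lemma \ref{lemma:Crossings}(a), there is a homomorphism $\chi:\Gamma\to\ZZ/2\ZZ$ with $\chi(\omega_{ij})=1$ and $\chi(a_i)=0$. Lemma \ref{lemma:Box}, applied with $2n$ in place of $n$, gives a set $W=W_0\cup W_1$ of size $O(m)$. Choose a set $U\subset\RR$ of $w$ numbers lying in different cosets of $\Gamma$, where $w$ is specified below. Then $T_0=U+W_0$ and $T_1=U+W_1$ are disjoint, and both have size $k=w\abs W/2$. We take the following lines.
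\begin{itemize}
\item The red lines are $\ell_{f_{i,z},t}$ with $i\leq r$, $z\in Z$ and $t\in T_0$.
\item The blue lines are $\ell_{f_{i,z},t}$ with $i\leq r_0$, $z\in Z$ and $t\in T_1$.
\item The green lines are $g_{x,y}$, where $(x,y)$ runs over the points of Lemma \ref{lemma:Crossings}(b) with $i<j\leq r$, $i\leq r_0$ and $z,z'\in Z$.
\end{itemize}
There are $rmk$ red lines, $r_0mk$ blue lines and $r_0(2r-r_0-1)m^2\leq L_3$ green lines. Let $w$ be the largest integer for which $rmk\leq L_1$ and $r_0mk\leq L_2$. Since $m\abs W=O(L_3)=o(L_2)$, we have
\[mk=(1-o(1))\min(L_1/r,\ L_2/r_0).\]

Consider an ordered pair $(i,j)$ with $i\leq r$, $j\leq r_0$ and $i\neq j$. Let $z,z'\in Z$, and take one of the two crossings of $f_{i,z}$ and $f_{j,z'}$. The corresponding number $\theta$ in Lemma \ref{lemma:Lift} satisfies $\chi(\theta)=1$, and it has the form required in Lemma \ref{lemma:Box}(b). So $t+\theta\in T_1$ for at least $(1-2\varepsilon)k$ elements $t\in T_0$. Each such $t$ gives a multijoint whose red line lifts $f_{i,z}$ and whose blue line lifts $f_{j,z'}$.

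These multijoints are distinct. Those over different crossings differ by Lemma \ref{lemma:Crossings}(b). Over a fixed crossing, a multijoint determines the parameter of the lift of $f_{i,z}$ through it. This parameter lies in $T_0$ for the pair $(i,j)$ and in $T_1$ for the pair $(j,i)$. Hence
\begin{align*}
M_\RR(L_1,L_2,L_3)&\geq(1-2\varepsilon)\cdot2r_0(r-1)m^2k\\
&=(1-2\varepsilon-o(1))\,\frac{2r_0(r-1)\min(\lambda/r,1/r_0)}{\sqrt{r_0(2r-r_0-1)}}\,L_2\sqrt{L_3}.
\end{align*}
As $r_0\to\infty$, the fraction tends to $2\lambda/\sqrt{2\lambda-1}$, which is the limit of $\Phi/(L_2\sqrt{L_3})$. Since $\varepsilon$ and $r_0$ were arbitrary, this case is complete.

\smallskip
\emph{Case 2: $\lambda=\infty$.} Now $\Phi=(1+o(1))\sqrt{2L_1L_2L_3}$. Let $n_i$ be the largest even integer not exceeding $\sqrt{2L_1L_2L_3}/L_i$. All three tend to infinity, since $L_1=o(L_2L_3)$. Choose sets $A_i=-A_i\subset\RR\setminus\{0\}$ of size $n_i$, and apply the map $\varphi(x,y,z)=(yz,zx,xy)$ to the grid $A_1\times A_2\times A_3$.

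The map $\varphi$ sends the axis-parallel lines of the grid to lines. Its Jacobian determinant is $2xyz$, so every grid point is sent to a multijoint. Two grid points have the same image exactly when they are equal or opposite, and opposite grid lines have the same image. The three families therefore have at most $n_2n_3/2\leq L_1$, $n_1n_3/2\leq L_2$ and $n_1n_2/2\leq L_3$ lines. They form at least $n_1n_2n_3/2=(1-o(1))\Phi$ multijoints.
\end{proof}

\section{Structural theorem}\label{section:Structural}

\subsection{Motivating idea}
In a nearly extremal configuration, Proposition \ref{proposition:Variance} forces almost every blue line to have about $\Phi/L_2\geq2\sqrt{L_3}$ multijoints. This exceeds the threshold in Lemma \ref{lemma:Exceptional}, so these lines lie on doubly ruled surfaces with many green lines. Lemma \ref{lemma:Basic}(b) bounds the total degree of these surfaces from below, and Lemma \ref{lemma:Basic}(a) bounds their number from above. The two bounds are compatible only if nearly all of the surfaces have degree two.

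\subsection{Main proof}

\begin{proof}[Proof of Theorem \ref{theorem:Structural}]
Put $a=\Phi/L_2$ and $y=\Phi/(2L_1)$. The definition of $\Phi$ and the hypotheses give
\[ay=L_3+y^2,\qquad y^2\leq L_3,\qquad a\geq2\sqrt{L_3},\qquad y\to\infty.\]
In Proposition \ref{proposition:Variance} we have $J'=(1+o(1))\Phi$, so the right side there is $o(L_1L_3)=o(a^2L_2)$. Thus all but $o(L_2)$ blue lines have at least $(1-o(1))a$ multijoints.

Apply Lemma \ref{lemma:Exceptional} to the whole family $\cL_3$. The resulting set $E$ has $O(L_3^{3/2})=o(aL_2)$ points. So for some $\delta=o(1)$, all but $o(L_2)$ blue lines have at least $(1-\delta)a$ multijoints outside $E$. Call these blue lines \emph{typical}. By the lemma, we can assign to each typical line a doubly ruled surface that contains it and has a ruling containing the green lines of those multijoints. Let $\cQ$ be the set of assigned surfaces, and fix on each of them a ruling with at least $(1-\delta)a$ green lines. By Lemma \ref{lemma:Basic}(b),
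\begin{equation}\label{eq:TotalDegree}
\sum_{S\in\cQ}\deg S\geq(1-o(1))\frac{aL_2}{L_1}=(2-o(1))y.
\end{equation}

Take any $h$ surfaces from $\cQ$. For a green line $g$, let $n(g)$ be the number of their fixed rulings that contain $g$. Using Lemma \ref{lemma:Basic}(a), we have
\begin{equation}\label{eq:Moments}
\sum_gn(g)\geq(1-\delta)ah,\qquad\sum_gn(g)(n(g)-1)\leq2h^2.
\end{equation}
Suppose that $h=(1+\eta)y$ with $0\leq\eta\leq1/2$. Every integer $n\geq0$ satisfies $(n-1)(n-2)\geq2\eta(n-2)$, that is, $n(n-1)+2+4\eta\geq2(1+\eta)n$. Summing over the green lines and dividing by two, we obtain
\[(1+\eta)^2y^2+(1+2\eta)L_3\geq(1-\delta)(1+\eta)^2(L_3+y^2).\]
Since $y^2\leq L_3$, this implies $\eta^2\leq5\delta$. As $y\to\infty$, we conclude that $\abs\cQ\leq(1+o(1))y$.

Together with \eqref{eq:TotalDegree}, this shows that $\cQ$ consists of $(1+o(1))y$ smooth quadrics and $o(y)$ planes. By Lemma \ref{lemma:Basic}(b), the number of typical lines assigned to the planes is $o(yL_1/a)=o(L_2)$. So the quadrics contain all but $o(L_2)$ blue lines.

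Now apply \eqref{eq:Moments} to the set of all $h=(1+o(1))y$ quadrics. This gives
\[0\leq\sum_g(n(g)-1)(n(g)-2)\leq\sum_gn(g)(n(g)-1)-2y^2+o(L_3)\leq o(L_3).\]
Every term of the first sum is nonnegative, and each green line with $n(g)=0$ contributes $2$. So there are $o(L_3)$ such lines. Finally, if $L_1=O(L_2)$, then $L_3=O(y^2)$, and the same display shows that $\sum_gn(g)(n(g)-1)\geq(2-o(1))h^2$. This sum counts common green lines over all ordered pairs of different fixed rulings. No pair has more than two, so almost every pair has exactly two.
\end{proof}

\section{Joints of flats}\label{section:Flats}

\subsection{Motivating idea}
The example that attains \eqref{eq:TYZ} with multiplicities \cite[proof of Theorem 6.3]{CY} has many disjoint tuples of flats at each joint. We place this example in $\RR^{d-k_1}$, lift its flats to $\RR^d$ with generic slopes, and add a vertical $k_1$-flat over each joint. As in Section \ref{section:Construction}, a homomorphism to a cyclic group prescribes which lifts meet. This lets us send different tuples to different heights, where they count as different joints. We also take parallel copies of the hyperplanes, in order to balance the sizes of the families when $m_1\geq2$.

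\subsection{Main proof}

\begin{proof}[Proof of Theorem \ref{theorem:Flats}]
Write $k=k_1$, $d'=d-k$ and $N=d'!$. Let $\kappa_1,\dots,\kappa_s$ be the list in which each $k_j$ is repeated $m_j$ times, with $\kappa_1=k$. Then $\kappa_2+\dots+\kappa_s=d'$. Fix $\varepsilon\in(0,1)$ and an integer $M$ with $\binom M{d'}\geq(1-\varepsilon)M^{d'}/N$.

\smallskip
\emph{The base configuration.} A \emph{label} is a triple $V=(i,A,j)$, where $2\leq i\leq s$, the set $A\subseteq[M]$ has size $d'-\kappa_i$, and $1\leq j\leq\kappa_i!(d'-\kappa_i)!$. We call $i$ the type of $V$. For $P\in\binom{[M]}{d'}$, write $V\prec P$ if $A\subseteq P$.

Fix $P$, and index its $N$ orderings by $\ZZ/N\ZZ$. Cut each ordering into consecutive blocks $B_2,\dots,B_s$ of sizes $\kappa_2,\dots,\kappa_s$. A given subset of $P$ of size $d'-\kappa_i$ occurs as $P\setminus B_i$ for exactly $\kappa_i!(d'-\kappa_i)!$ orderings. We can therefore assign a residue $\sigma(V,P)\in\ZZ/N\ZZ$ to each label $V\prec P$ so that the following holds: every residue is assigned to exactly one label of each type, and the sets $P\setminus A$ of these $s-1$ labels partition $P$. This is the packing used in \cite{CY}.

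Choose hyperplanes $\lambda_a(x)=c_a$ in $\RR^{d'}$ for $a\in[M]$, where the $\lambda_a$ are linear forms. Choose also a linear form $h_V$ on $\RR^{d'}$ for each label $V$. We take the $c_a$ and all the coefficients of these forms to be algebraically independent over $\QQ$, and we let $K$ be the field they generate. Let $p_P$ be the common point of the hyperplanes indexed by $P$.

The numbers $\omega_{V,P}=h_V(p_P)$ with $V\prec P$ are linearly independent over $\QQ$. Indeed, since the forms $h_V$ are generic, a rational relation $\sum n_{V,P}\omega_{V,P}=0$ gives $\sum_Pn_{V,P}\,p_P=0$ for every $V$. This is an identity of rational functions in the coefficients of the hyperplanes. The determinants $\det(\lambda_a)_{a\in P}$ are pairwise non-proportional irreducible polynomials, and $p_P$ has a pole along its own determinant and along no other. Hence every $n_{V,P}$ is zero.

\smallskip
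\emph{Parallel copies.} For $z\in\RR^P$, let $v_P(z)$ be the vector with $\lambda_a(v_P(z))=z_a$ for all $a\in P$. Write $h_V(v_P(z))=\sum_{a\in P}\alpha_{V,P,a}z_a$. Let $\Lambda_D\subset K$ be the additive group generated by $1$ and the products of at most $D$ of the numbers $\alpha_{V,P,a}$, with repetition allowed. Its rank $\rho_D\geq1$ grows at most polynomially in $D$, so we can fix $D$ with $\rho_{D+1}<2\rho_D$. Fix bases of $\Lambda_D$ and $\Lambda_{D+1}$, and a real number $\delta$ that is transcendental over $K$.

From now on $n\to\infty$, while everything above stays fixed. Let $Z$ consist of the $n^{\rho_D}$ elements of $\Lambda_D$ whose coordinates lie in $[0,n)$. The points
\[p_{P,z}=p_P+\delta v_P(z),\qquad P\in\tbinom{[M]}{d'},\ z\in Z^P,\]
are distinct because $\delta\notin K$. For $V\prec P$ we have $h_V(p_{P,z})=\omega_{V,P}+\delta\beta$, where $\beta\in\Lambda_{D+1}$ has coordinates $O(n)$.

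The $\omega_{V,P}$ together with a basis of $\delta\Lambda_{D+1}$ are linearly independent over $\QQ$. On the group they generate, define a homomorphism $\chi$ onto $\ZZ/N\ZZ$ by $\chi(\omega_{V,P})=\sigma(V,P)$ and $\chi(\delta\Lambda_{D+1})=0$. Apply Lemma \ref{lemma:Box} with $\varepsilon/(sN)$ in place of $\varepsilon$, and with a large constant multiple of $n$ in place of $n$, so that part (b) covers all the numbers $-h_V(p_{P,z})$. We obtain a set $W$ with
\begin{equation}\label{eq:SmallW}
\abs W=O(n^{\rho_{D+1}})=o(\abs Z^2).
\end{equation}

\smallskip
\emph{The lifted configuration.} Write $\RR^d=\RR^{d'}\times\RR\times\RR^{k-1}$. Let $Y\subseteq\RR^{k-1}$ be a set of $w$ points, where $w=1$ if $m_1=1$, and $w$ is chosen below otherwise. Let $\cF_1$ consist of the $k$-flats $\{p_{P,z}\}\times\RR^k$. For $2\leq i\leq s$, let $\cF_i$ consist of the $\kappa_i$-flats
\[\{(x,\ h_V(x)+t,\ y):\lambda_a(x)=c_a+\delta z_a\text{ for all }a\in A\},\]
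where $V=(i,A,j)$ is a label of type $i$, $z\in Z^A$, $t\in W_0$ and $y\in Y$. With $X=M\abs Z$, we have
\[\abs{\cF_1}\leq F_1:=\frac{X^{d'}}N,\qquad\abs{\cF_i}\leq F_i:=\frac{\kappa_i!\,X^{d'-\kappa_i}\abs Ww}N\quad(2\leq i\leq s).\]

Fix $P$ and $z\in Z^P$. There are $(s-1)N$ labels $V\prec P$. Hence at least $(1-\varepsilon)\abs W$ elements $\eta\in W$ satisfy $\eta-h_V(p_{P,z})\in W$ for all of them. For such an $\eta$, consider the $s-1$ labels with $\sigma(V,P)=\chi(\eta)$. For each of these, $\eta-h_V(p_{P,z})$ lies in $W_0$. So for every $y\in Y$, they give a flat through $(p_{P,z},\eta,y)$ from each of $\cF_2,\dots,\cF_s$. Their sets $P\setminus A$ partition $P$, so the projections of their direction spaces span $\RR^{d'}$. Together with the flat of $\cF_1$ over $p_{P,z}$, they form a joint.

The number $J$ of joints obtained in this way is at least $(1-\varepsilon)^2X^{d'}\abs Ww/N$. Since $\sum_{i\geq2}(d'-\kappa_i)=(s-2)d'$, we get
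\begin{equation}\label{eq:Ratio}
\frac{J^{s-1}}{F_1\cdots F_s}\geq(1-\varepsilon)^{2(s-1)}\frac{d'!}{\kappa_2!\cdots\kappa_s!}=(1-\varepsilon)^{2(s-1)}\binom dk^{-1}\frac{d!}{\prod_jk_j!^{m_j}}.
\end{equation}

\smallskip
\emph{Merging the families.} Let $\cV_j$ be the union of the $m_j$ families $\cF_i$ that correspond to the index $j$. For $j\geq2$, these families have the same bound $F_i$. If $m_1\geq2$, then $k\geq2$, and we take $w=\lfloor X^k/(k!\abs W)\rfloor$. This tends to infinity by \eqref{eq:SmallW}, so the families making up $\cV_1$ all have $F_i=(1+o(1))F_1$. In every case,
\[\prod_{j=1}^r\abs{\cV_j}^{m_j}\leq(1+o(1))\,F_1\cdots F_s\prod_{j=1}^rm_j^{m_j}.\]
Combining this with \eqref{eq:Ratio}, and letting $n\to\infty$ and then $\varepsilon\to0$, proves the theorem.
\end{proof}

\section{Families of equal size}\label{section:Equal}

\subsection{Main proof}
The small example is the classical configuration of $24$ points in $\PP^3$ given by the root system $F_4$. We describe it with quaternions.

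\begin{proof}[Proof of Theorem \ref{theorem:Equal}]
Over any field of characteristic other than $2$, view $\PP^3$ as the projectivization of the quaternion algebra with basis $1,\mathbf i,\mathbf j,\mathbf k$. Consider the $24$ points represented by the four basis elements, the twelve sums and differences of two different basis elements, and the eight elements $1\pm\mathbf i\pm\mathbf j\pm\mathbf k$. Over $\RR$, these points form a group $G$, namely the binary octahedral group modulo $\pm1$. The product of two representatives is another representative multiplied by a sign and a power of $2$. So the points form the same group in odd characteristic.

For each $u\in\{\mathbf i,\mathbf j,\mathbf k\}$, the points $1$, $1+u$, $u$, $1-u$ form a subgroup of order $4$ lying on the line spanned by $1$ and $u$. Left multiplication by an element of $G$ is a projective transformation, so each of the six left cosets of this subgroup lies on a line. Give these lines the color $u$. The three lines through the identity are not coplanar. By left multiplication, the same is true at every point of $G$. Over $\RR$, we choose a plane at infinity that misses $G$ and obtain $M_\RR(6,6,6)\geq24$.

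Now let $\FF$ be algebraically closed of odd characteristic, and let $\FF_q\subset\FF$ be a finite subfield with $q\geq24$. A point of $\PP^3(\FF_q)$ lies on less than a $1/q$ fraction of the planes, so some plane misses $G$. We may therefore place the configuration in $\FF_q^3$. Choose $\alpha\in\FF\setminus\FF_q$. Replace each line $\ell$ by the lines $\alpha\ell+v$ in $\FF^3$, where $v\in\FF_q^3$, keeping its color. The direction of $\ell$ is defined over $\FF_q$, so only $q^2$ of these lines are distinct. The points $\alpha p+v$ with $p\in G$ and $v\in\FF_q^3$ are distinct multijoints. Hence $M_\FF(L,L,L)\geq24q^3=\sqrt{8/3}\,L^{3/2}$ for $L=6q^2$.
\end{proof}

\subsection{Further discussion}
When all three sizes are comparable, the error term in Theorem \ref{theorem:Main}(a) has the same order as the main term. For the constant that is valid for all sizes at once, we therefore know only that $2\leq C_{1,1,1;1,1,1}\leq\sqrt6$. The following remains open.

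\begin{question}
Is $M_\RR(L_1,L_2,L_3)\leq2\sqrt{L_1L_2L_3}$ for all $L_1,L_2,L_3$? What is the asymptotic value of $M_\RR(L,L,L)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BCT06}
Jonathan Bennett, Anthony Carbery, and Terence Tao, \emph{On the multilinear restriction and Kakeya conjectures}, Acta Math. \textbf{196} (2006), 261--302.

\bibitem{CYentropy}
Ting-Wei Chao and Hung-Hsun Hans Yu, \emph{Kruskal--Katona-type problems via entropy method}, arXiv:2307.15379.

\bibitem{CY}
Ting-Wei Chao and Hung-Hsun Hans Yu, \emph{Tight bound and structural theorem for joints}, arXiv preprint, July 2023.

\bibitem{CEGPSSS92}
Bernard Chazelle, Herbert Edelsbrunner, Leonidas J. Guibas, Richard Pollack, Raimund Seidel, Micha Sharir, and Jack Snoeyink, \emph{Counting and cutting cycles of lines and rods in space}, Comput. Geom. \textbf{1} (1992), 305--323.

\bibitem{DKSS13}
Zeev Dvir, Swastik Kopparty, Shubhangi Saraf, and Madhu Sudan, \emph{Extensions to the method of multiplicities, with applications to Kakeya sets and mergers}, SIAM J. Comput. \textbf{42} (2013), 2305--2328.

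\bibitem{ESZ16}
Jordan S. Ellenberg, J\'ozsef Solymosi, and Joshua Zahl, \emph{New bounds on curve tangencies and orthogonalities}, Discrete Anal. (2016).

\bibitem{Guth10}
Larry Guth, \emph{The endpoint case of the Bennett--Carbery--Tao multilinear Kakeya conjecture}, Acta Math. \textbf{205} (2010), 263--286.

\bibitem{GK10}
Larry Guth and Nets Hawk Katz, \emph{Algebraic methods in discrete analogs of the Kakeya problem}, Adv. Math. \textbf{225} (2010), 2828--2839.

\bibitem{GK15}
Larry Guth and Nets Hawk Katz, \emph{On the Erd\H{o}s distinct distances problem in the plane}, Ann. of Math. (2) \textbf{181} (2015), 155--190.

\bibitem{Ili15}
Marina Iliopoulou, \emph{Incidence bounds on multijoints and generic joints}, Discrete Comput. Geom. \textbf{54} (2015), 481--512.

\bibitem{Kol15}
J\'anos Koll\'ar, \emph{Szemer\'edi--Trotter-type theorems in dimension 3}, Adv. Math. \textbf{271} (2015), 30--61.

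\bibitem{TYZ22}
Jonathan Tidor, Hung-Hsun Hans Yu, and Yufei Zhao, \emph{Joints of varieties}, Geom. Funct. Anal. \textbf{32} (2022), 302--339.

\bibitem{YZ23}
Hung-Hsun Hans Yu and Yufei Zhao, \emph{Joints tightened}, Amer. J. Math. \textbf{145} (2023), 569--583.

\bibitem{dZ16}
Frank de Zeeuw, \emph{A short proof of Rudnev's point-plane incidence bound}, arXiv:1612.02719.

\bibitem{Zhang20}
Ruixiang Zhang, \emph{A proof of the multijoints conjecture and Carbery's generalization}, J. Eur. Math. Soc. \textbf{22} (2020), 2405--2417.

\end{thebibliography}

\end{document}
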